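\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathbf{1}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Generating Stabilizer Topological Order From a Cluster State in Optimal Time using General Duality Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we prove that every local duality between two families of Pauli operators, on a two- or three-dimensional lattice of side $L$, is realized exactly by a nearest-neighbour Clifford circuit of depth $O(L)$. No ancillas, measurements or translation invariance are needed, and the operators need not commute. It follows that the cluster state can be mapped in linear time to a ground state of any local stabilizer Hamiltonian in these dimensions, including Haah's cubic code on a torus of any size. This rate is optimal for topologically ordered systems, and it was previously known for particular families of models. In dimension $D\geq4$ the same construction has depth $O(L^{D-2})$. For translation-invariant models, a second construction restores the optimal depth $O(L)$ in every dimension, for a set of sizes $L$ that has density one and contains all odd numbers. Finally, we describe the boundary terms of these mappings for Wen's model and for generalized Kramers--Wannier dualities.
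\end{abstract}

\section{Introduction}

Duality mappings relate lattice spin models whose ground states can have very different entanglement. In condensed matter physics they are a means of solving one model in terms of another. In quantum computation they raise a further question: if a duality turns a simple state into a topologically ordered one, how long does it take to carry it out with local gates?

Brown, Son, Kraus, Fazio and Vedral \cite{Brown} answered this question for one pair of models. They mapped the two-dimensional cluster state \cite{Raussendorf} to Wen's model \cite{Wen}, and hence to the toric code \cite{Kitaev}, up to boundary terms. Their circuit has depth proportional to the side $L$ of the lattice, which matches the lower bound of Bravyi, Hastings and Verstraete \cite{BHV}.

Linear depth has since been reached for many other models. Higgott \emph{et al.}\ \cite{Higgott} treated surface codes in two and three dimensions and translation-invariant topological codes in two, and the constant for the surface code has been reduced further \cite{Claes}. There are linear-depth circuits for string-net models, the X-cube model and its higher-dimensional relatives \cite{ChenYanCui,SQC,HuLiYe}. Local stabilizer states in two dimensions have recently been written as isometric tensor networks \cite{iso}, which are closely tied to such circuits. For the dualities themselves, there is a general construction in one dimension \cite{Lootens}, and there are circuits for particular gauging maps in higher dimensions \cite{Vanhove}, including circuits of logarithmic depth when long-range gates are allowed \cite{ChengLiu}.

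In three dimensions these constructions depend on the structure of the model. Chen \emph{et al.}\ \cite{SQC} leave open the type-II fracton models, such as Haah's code \cite{Haah}, and Hu, Li and Ye \cite{HuLiYe} ask for a framework that covers general stabilizer codes. The protocol for Haah's code in reference \cite{Sheffer} uses open boundaries and long-range gates. For arbitrary commuting Pauli Hamiltonians, reference \cite{Paez} gives duality circuits of polynomial depth. General Clifford synthesis gives a depth linear in the number of qubits \cite{Maslov07,Maslov26}, which is $O(L^3)$ in three dimensions.

The present work reaches depth $O(L)$ for all local Pauli dualities in two and three dimensions. The results are summarized in table \ref{tab}. They concern the scaling of the depth. We do not compete with the constants of circuits designed for a single model. Our circuits may also act on a qubit many times, so they are not sequential in the strict sense of references \cite{SQC,HuLiYe}.

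\begin{table}[htbp]
\centering
\small
\begin{tabular}{llll}
\hline
Target & Dimension & Depth & Lower bound\\
\hline
Local Pauli duality or stabilizer code & $D=2,3$ & $O(L)$ & $\Omega(L)$\\
Local Pauli duality or stabilizer code & $D\geq4$ & $O(L^{D-2})$ & $\Omega(L)$\\
The same, translation invariant, almost all $L$ & $D\geq4$ & $O(L)$ & $\Omega(L)$\\
Stabilizer state with an area law on boxes & $D\geq3$ & $O(L^{D-2})$ & $\Omega(L^{D-2})$\\
\hline
\end{tabular}
\caption{Depths obtained in this paper, with worst-case lower bounds. The last lower bound is for Clifford circuits. The others hold for arbitrary local gates.}
\label{tab}
\end{table}

We begin by defining the dualities and reducing their implementation to a normal form. Next we show that a Clifford operation on a small part of a box can be performed quickly by borrowing the other qubits of the box. Applying this at every length scale proves the main result. We then treat translation-invariant models in higher dimensions. The last two sections derive the consequences for topological order and interpret the boundary terms on a periodic lattice.

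\section{Cluster States and the Family of Pauli Dualities}
\label{sec:family}

Place $q$ qubits on each site of the lattice $\{1,\dots,L\}^D$, where $D\geq2$, so that there are $n=qL^D$ qubits. A \emph{circuit} consists of layers of disjoint one- and two-qubit Clifford gates on these $n$ qubits. Each two-qubit gate acts within a site or between adjacent sites. The models may have open or periodic boundaries, but our gates never cross the periodic boundary. Constants in $O(\cdot)$ depend only on $D$, $q$ and the locality parameters $w$ and $\kappa$ introduced below.

The cluster state $\ket{C}$ is the ground state of
\begin{equation}
H_C=-\sum_i C_i,\qquad C_i=X_i\prod_{j\in\mathcal N(i)}Z_j ,
\end{equation}
where $\mathcal N(i)$ is the set of neighbours of $i$ on the periodic lattice. For $q>1$ we take $q$ independent copies. A layer of Hadamard gates followed by controlled-phase (CZ) gates on all edges gives a unitary $U_C$ with $U_CZ_iU_C^\dagger=C_i$.

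In the spirit of the bond-algebraic approach \cite{Cobanera}, we define a \emph{Pauli duality} to be a list of pairs $(P_a,P'_a)$ of Hermitian Pauli operators such that $P_a$ and $P_b$ commute exactly when $P'_a$ and $P'_b$ do. Either member of a pair may be the identity. The duality has \emph{range} $w$ if, for each $a$, one cube of side $w$ contains the supports of both $P_a$ and $P'_a$. The cube may wrap around the boundary.

The two lists may satisfy different product relations, so a duality generally holds only on a symmetry sector. For a word $\alpha=(a_1,\dots,a_k)$ write $P_\alpha=P_{a_1}\cdots P_{a_k}$, and define
\begin{equation}
\cH=\{\psi:\ P_\alpha\psi=\lambda\psi\ \text{ whenever }P'_\alpha=\lambda\id\}.
\end{equation}
This subspace is invariant under every $P_a$. Define $\cH'$ in the same way with the lists exchanged. We label the two lists so that $\dim\cH\leq\dim\cH'$, and say that a unitary $U$ \emph{realizes} the duality if
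\begin{equation}\label{eq:realize}
UP_a\psi=P'_aU\psi\qquad\text{for all $a$ and all }\psi\in\cH .
\end{equation}
No larger sector is possible. Indeed, if these equations hold on a subspace invariant under the $P_a$, then they hold there for all words, so the subspace lies in $\cH$ and its image lies in $\cH'$. When the two lists satisfy the same relations, $\cH$ is the whole Hilbert space and Eq.~(\ref{eq:realize}) reads $UP_aU^\dagger=P'_a$.

\begin{theorem}\label{thm:local}
Every Pauli duality of range $w$ is realized by a circuit of depth $O(L+L^{D-2})$. In two and three dimensions the depth is $O(L)$.
\end{theorem}

To prepare for the proof, we identify Pauli operators modulo phases with vectors in $V=\F_2^{2n}$. Commutation is described by the symplectic form $\langle\cdot,\cdot\rangle$. Every symplectic map is induced by a Clifford unitary, which is unique up to a Pauli operator and a phase. We use Witt's theorem in the following form: two linearly independent lists of vectors on a set of qubits, with the same symplectic products, are related by a Clifford operation on those qubits.

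The pairs of a duality span a subspace $\Gamma\subseteq V\oplus V$. We call the qubits of the first summand \emph{inputs} and those of the second \emph{outputs}. The commutation condition says that $\Gamma$ is isotropic for the form $\langle u,v\rangle+\langle u',v'\rangle$. We say that $\Gamma$ is in \emph{normal form} if it is a direct sum of pieces with generators
\begin{equation}\label{eq:pieces}
\text{(a) }(X_i,X_j),\,(Z_i,Z_j);\qquad
\text{(b) }(Z_i,Z_j);\qquad
\text{(c) }(Z_i,\id);\qquad
\text{(d) }(\id,Z_j),
\end{equation}
where each input and each output occurs in at most one piece. Qubits that occur in no piece are called \emph{free}.

\emph{Any isotropic subspace, on any sets of inputs and outputs, can be brought to normal form by one Clifford operation on the inputs and one on the outputs.} This is the standard normal form of a bipartite stabilizer group \cite{Fattal,Audenaert}, and we recall the argument. On $\Gamma$ consider the alternating form $\langle u,v\rangle=\langle u',v'\rangle$. Its radical contains $\Gamma\cap(V\oplus0)$ and $\Gamma\cap(0\oplus V)$. Choose bases of these two spaces, extend them to a basis of the radical, and complete this by hyperbolic pairs to a basis of $\Gamma$. The nonzero input components of the basis vectors are linearly independent, and so are the nonzero output components. Witt's theorem on each side gives Eq.~(\ref{eq:pieces}).

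The whole problem is therefore to reach the normal form quickly, because of the following observation. \emph{If Clifford unitaries $W$ on the inputs and $W'$ on the outputs bring $\Gamma$ to normal form, then, after including a layer of Pauli gates in each, the duality is realized by}
\begin{equation}\label{eq:U}
U=W'^{\dagger}\,\sigma\,W
\end{equation}
\emph{for some permutation $\sigma$ of the qubits.}

To check this, conjugate the two lists by $W$ and $W'$. Let $\cG$ be the group generated by the resulting pairs and by $(\mathrm i\id,\mathrm i\id)$. Then $\cH$ is the common $+1$ eigenspace of all $P$ with $(P,\id)\in\cG$. If $\cG$ contains $(\lambda\id,\id)$ with $\lambda\neq1$, then $\cH=0$ and there is nothing to prove. Otherwise each vector of $\Gamma$ has a unique lift to $\cG$, up to a phase common to its two components. The lifts of the generators in Eq.~(\ref{eq:pieces}) may carry a relative phase, which is $\pm1$ as one sees by squaring. Pauli gates remove these signs.

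Now $\cH$ is the space in which the inputs of type (c) are in the state $\ket0$, and $\cH'$ is the space in which the outputs of type (d) are in $\ket0$. Since $\dim\cH\leq\dim\cH'$, there are at least as many pieces (c) as pieces (d). Choose $\sigma$ so that it sends $i$ to $j$ in every piece (a) or (b), and so that every output of type (d) is the image of an input of type (c). Then $\sigma P\psi=P'\sigma\psi$ for each generator $(P,P')$ in Eq.~(\ref{eq:pieces}) and each $\psi\in\cH$. As $\cH$ is invariant, the equation extends to all of $\cG$, which proves Eq.~(\ref{eq:U}).

\section{Fast Clifford Operations with Borrowed Qubits}
\label{sec:borrow}

In this section we consider a rectangular box that contains $N$ qubits and has longest side $\ell$. We show that \emph{any Clifford operation on any $k$ of its qubits is implemented by a circuit inside the box of depth}
\begin{equation}\label{eq:dense}
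O\!\left(\ell+\sqrt k+k^2/N\right).
\end{equation}
The other qubits may be in an arbitrary state, and the complete circuit acts on them as the identity. Depth trade-offs on grids with initialized ancillas were studied by Wu \emph{et al.}\ \cite{Wu}, and the use of borrowed qubits goes back to Barenco \emph{et al.}\ \cite{Barenco}.

We need four known facts.
\begin{enumerate}
\item[(i)] Any permutation of the vertices of a grid of fixed dimension and longest side $\ell$ takes $O(\ell)$ layers of nearest-neighbour swaps \cite{Alon}.
\item[(ii)] Any Clifford operation on a line of $s$ qubits has a nearest-neighbour circuit of depth $O(s)$ without ancillas \cite{Maslov07}.
\item[(iii)] Any Clifford operation is a product of a bounded number of stages, each consisting only of single-qubit gates or only of controlled-not gates \cite{AG}.
\item[(iv)] Any invertible matrix over a field is a product of two invertible symmetric matrices \cite{Taussky}.
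\end{enumerate}

Call a product of Clifford operations on disjoint sets of at most $s$ qubits an \emph{$s$-round}. The sets may be scattered over the box. By (i) we can move them to consecutive intervals of a path that visits every qubit, apply (ii) to all intervals in parallel, and move them back. Thus
\begin{equation}\label{eq:round}
\text{an $s$-round has depth }O(\ell+s).
\end{equation}

Next, it suffices to prove Eq.~(\ref{eq:dense}) for products of CZ gates. A controlled-not stage $\ket x\mapsto\ket{Ax}$ has symplectic matrix $\mathrm{diag}(A,A^{-T})$, and by (iv) we may assume that $A$ is symmetric. Over $\F_2$ we then have
\begin{equation}
\begin{pmatrix}A&0\\0&A^{-1}\end{pmatrix}=
\begin{pmatrix}1&A\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\A^{-1}&1\end{pmatrix}
\begin{pmatrix}1&A\\0&1\end{pmatrix}
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The last factor is a layer of Hadamard gates. Each of the others has a symmetric off-diagonal block, so it is a product of CZ gates up to single-qubit gates before and after.

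It remains to apply the phase $(-1)^{f(x)}$, where $f$ is a sum of monomials $x_ix_j$ in $k$ bits. Set $s=\lceil\sqrt k+16k^2/N\rceil$. If $k\leq s$, Eq.~(\ref{eq:round}) applies directly. Otherwise $k<N/16$. We divide the $k$ qubits into $p=\lceil k/s\rceil$ groups of size at most $s$, and note that $2\leq p\leq\min(s,2k/s)$. Write
\[
f(x)=\sum_\tau f_\tau(x_\tau),
\]
where $\tau$ runs over pairs of distinct groups and $x_\tau$ denotes the bits in those two groups. For each $\tau$ borrow two registers $y_\tau$ and $z_\tau$ of the same length as $x_\tau$. All these registers can be chosen disjoint, because together they need at most $4s\binom p2\leq8k^2/s\leq N/2$ qubits.

For any bit strings $x,y,z$ of this length,
\begin{equation}\label{eq:polar}
f_\tau(x)=\big[f_\tau(y)+f_\tau(z)+f_\tau(y+z)\big]+\big[f_\tau(x+y)+f_\tau(x+y+z)\big]+f_\tau(x+z)
\end{equation}
modulo two, as is checked on a single monomial. We apply the three phases on the right for all $\tau$ at once. The first is a $4s$-round on the borrowed registers. For the second, we add $x_\tau$ to $y_\tau$, apply a diagonal $4s$-round on the borrowed registers, and undo the addition. The addition is a $p$-round, since each of the $k$ qubits controls its own $p-1$ targets. The third phase is applied in the same way using $z_\tau$.

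These seven rounds restore every bit and multiply every computational basis state by $(-1)^{f(x)}$, whatever the borrowed bits are. Equation (\ref{eq:round}) now gives Eq.~(\ref{eq:dense}).

\section{Mapping of a Local Duality to a Circuit of Linear Depth}
\label{sec:main}

We now prove Theorem \ref{thm:local}. We bring $\Gamma$ to normal form in boxes of increasing size, keeping the number of unfinished qubits in each box proportional to its surface. The order of elimination is that of nested dissection \cite{George}, which Gosset \emph{et al.}\ \cite{Gosset} have used for the classical simulation of planar Clifford circuits. Ranks across cuts have also been used to bound the number of gates needed for a graph state \cite{Kumabe}.

Halve every side of the lattice repeatedly, as evenly as possible. At level $j=0,\dots,\lfloor\log_2L\rfloor$ this gives a partition into boxes with sides $\lfloor\ell_j\rfloor$ or $\lceil\ell_j\rceil$, where $\ell_j=L/2^j$. These sides lie between $\ell_j/2$ and $2\ell_j$. Each box above the finest level is the union of $2^D$ children.

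For a box $B$, let $\Gamma_B$ be the subspace of $\Gamma$ supported on the inputs and outputs in $B$. Let $\pi_B$ denote restriction to those qubits, and put
\begin{equation}
c_B(\Gamma)=\dim\pi_B\Gamma-\dim\Gamma_B .
\end{equation}
The only consequence of locality that we use is the area law
\begin{equation}\label{eq:area}
c_B(\Gamma)\leq\kappa\,\ell_j^{D-1}\qquad\text{for every box $B$ of level $j$},
\end{equation}
with a constant $\kappa$. To verify it for a duality of range $w$, note that $\pi_B\Gamma$ is spanned by $\Gamma_B$ and the restrictions of the pairs that meet both $B$ and its complement. These restrictions are supported on the outer $w$ layers of $B$. Those layers contain at most $2Dw(2\ell_j)^{D-1}$ sites, and each site contributes dimension $4q$.

The step performed in each box is the following splitting property. \emph{Let $\Gamma$ be isotropic, on any sets of inputs and outputs, and let $c=c_B(\Gamma)$. After one Clifford operation on the inputs in $B$ and one on the outputs in $B$, we have}
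\begin{equation}\label{eq:split}
\Gamma=\Gamma_1\oplus\Gamma_2 .
\end{equation}
\emph{Here $\Gamma_1$ is in normal form on a set $R$ of inputs and outputs in $B$, the space $\Gamma_2$ is supported outside $R$, and $R$ contains all but at most $3c$ inputs and $3c$ outputs of $B$.}

To prove this, first bring $\Gamma_B$ to normal form. Choose vectors $\delta_1,\dots,\delta_c$ that span $\pi_B\Gamma$ modulo $\Gamma_B$. They are orthogonal to $\Gamma_B$, because $\Gamma$ is isotropic. We shall confine them to a few qubits, treating the different kinds of qubits in turn.

A piece of type (a), (c) or (d) is a maximal isotropic subspace on its qubits. The restriction of each $\delta_r$ to those qubits therefore belongs to the piece. By adding elements of $\Gamma_B$ we make every $\delta_r$ vanish on all such pieces.

Suppose that there are $t$ pieces of type (b). Orthogonality to them says that the input and output $X$ components of $\delta_r$ agree. After adding further elements of $\Gamma_B$, the restriction of $\delta_r$ to these pieces is
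\[
\left(X^{u_r}Z^{v_r},\,X^{u_r}\right),\qquad u_r,v_r\in\F_2^t .
\]
Let $E$ be the span of the $u_r$, and let $T$ be the space of vectors whose dot product with every $v_r$ vanishes. Let $T_2$ be a complement of $E\cap T$ in $T$. Then $\dim T_2\geq t-2c$ and $T_2\cap E=0$. Hence $\F_2^t=T_1\oplus T_2$ for some $T_1\supseteq E$ of dimension $d\leq2c$.

Choose an invertible matrix $A$ that maps $T_1$ onto the first $d$ coordinates and $T_2$ onto the others. Apply $\ket x\mapsto\ket{Ax}$ to the $t$ inputs and also to the $t$ outputs. This preserves the span of the pieces (b). It replaces $u_r$ by $Au_r$ and $v_r$ by $A^{-T}v_r$. Both are supported on the first $d$ coordinates, since $u_r\in T_1$ and $v_r$ is orthogonal to $T_2$.

On the free inputs, the restrictions of the $\delta_r$ span a space of dimension at most $c$. It has a basis of hyperbolic pairs and radical vectors, so Witt's theorem moves it onto at most $c$ free inputs. We do the same for the free outputs.

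Let $R$ consist of all inputs and outputs in $B$ except the $d$ pieces and the free qubits just selected. Let $\Gamma_1$ be the sum of the pieces of $\Gamma_B$ that lie in $R$. All $\delta_r$ vanish on $R$, so the restriction to $R$ of any element of $\Gamma$ belongs to $\Gamma_1$. Since $\Gamma_1\subseteq\Gamma$, subtracting this restriction gives Eq.~(\ref{eq:split}).

We apply the splitting property level by level, starting from the smallest boxes. Initially all inputs and outputs are \emph{active}. In each box we split the part of $\Gamma$ that is supported on the active qubits, and then retire the set $R$. At every stage, $\Gamma$ is the direct sum of a normal form on the retired qubits and a subspace on the active ones.

When we reach a box $B$, every earlier operation has acted either inside $B$ or outside it, so $c_B(\Gamma)$ still has its original value. Moreover, $c_B$ is nonnegative and additive over direct summands on disjoint qubits. The active part therefore satisfies the bound (\ref{eq:area}) for $B$. Thus a box of level $j$ is left with at most $3\kappa\ell_j^{D-1}$ active qubits on each side. For the whole lattice $c_B=0$, so the last step retires every qubit and leaves $\Gamma$ in normal form.

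Let $W$ be the product of all the input operations and $W'$ the product of all the output operations. The operation in a box of level $j$ involves only the qubits left active by its children, or a bounded number of qubits at the finest level. It therefore acts on $k=O(\ell_j^{D-1})$ qubits of a box that contains $N\geq(\ell_j/2)^D$. We implement it as in section \ref{sec:borrow}, borrowing the retired qubits. All boxes of one level run in parallel. By Eq.~(\ref{eq:dense}), each of $W$ and $W'$ has depth
\begin{equation}
\sum_jO\!\left(\ell_j+\ell_j^{(D-1)/2}+\ell_j^{D-2}\right)=O\!\left(L+L^{D-2}\right),
\end{equation}
where we used that the middle term is the geometric mean of the other two. The permutation in Eq.~(\ref{eq:U}) adds depth $O(L)$ by fact (i). This proves Theorem \ref{thm:local}, and shows that its conclusion holds for every Pauli duality that satisfies Eq.~(\ref{eq:area}).

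The count explains the role of three dimensions. A general Clifford operation on the $\ell^2$ surface qubits of a cube is described by about $\ell^4$ bits. This is also the number of gates that the $\ell^3$ qubits of the cube can perform while a signal crosses it once.

\section{Translation-Invariant Models in Arbitrary Dimension}
\label{sec:TI}

In this section we recover linear depth in higher dimensions by using symmetry. Call a duality on the periodic lattice \emph{translation invariant} if $\Gamma$ is preserved when inputs and outputs are translated together. Write $L=2^bm$ with $m$ odd, and let $e$ be the least positive integer with $2^e\equiv1\pmod m$.

\begin{theorem}\label{thm:TI}
Let $D\geq3$. Every translation-invariant Pauli duality, of any range, is realized by a circuit of depth $O(L+2^{bD}e)$. This is $O(L)$ on a set of sizes $L$ that contains all odd numbers and has natural density one.
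\end{theorem}

The proof splits $\Gamma$ by a Fourier transform over finite fields. Such decompositions are familiar for quasi-cyclic codes \cite{Ling}, and finite-field transforms have been used to encode quantum Reed--Solomon codes \cite{Grassl}. Our task is to perform the transform in place and in depth $O(L)$, even though a single field element may occupy almost $L$ qubits. We use two further known results.
\begin{enumerate}
\item[(v)] There is an absolute constant $\mu$ with the following property. For every field $K=\F_{2^d}$ there are $\rho\leq\mu d$ and $\F_2$-linear maps $\phi,\chi:K\to\F_2^\rho$ and $\theta:\F_2^\rho\to K$ such that $\xi\eta=\theta(\phi(\xi)*\chi(\eta))$ for all $\xi,\eta\in K$. Here $*$ is the coordinatewise product \cite{Chudnovsky,Ballet}.
\item[(vi)] Over a field with at least four elements, every matrix of determinant one is a commutator of two invertible matrices \cite{Thompson}.
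\end{enumerate}

We first prove the following statement. \emph{Suppose that the qubits are divided into registers, each holding a vector in $K^m$ for a field $K=\F_{2^d}$ with $d\leq L$. Then invertible $K$-linear maps can be applied to all registers in total depth $O(L)$.} The field and the map may vary from one register to another.

Consider the operation $y\mapsto y+Mx$ between two registers, where $M$ is an $m\times m$ matrix over $K$. By (v), $M=M_3M_2M_1$ as a binary matrix. The factor $M_1$ applies $\chi$ to each entry. The factor $M_2$ applies the binary $m\times m$ matrix $(\phi_r(M_{ij}))_{ij}$ to the $r$th coordinates, for each $r\leq\rho$. The factor $M_3$ applies $\theta$ to each entry. Every factor is a direct sum of blocks of size $O(L)$, so adding its image of one register to another register is an $O(L)$-round.

Factors can be composed through a borrowed register $u$. The sequence
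\begin{equation}
u\mapsto u+Ax,\qquad y\mapsto y+Bu,\qquad u\mapsto u+Ax,\qquad y\mapsto y+Bu
\end{equation}
adds $BAx$ to $y$ and restores $u$. Nesting this identity performs $y\mapsto y+Mx$ in ten rounds, with $2\rho m$ borrowed qubits.

For invertible $A$ over $K$, the three additions $y\mapsto y+Ax$, $x\mapsto x+A^{-1}y$, $y\mapsto y+Ax$, followed by a swap of the registers, give
\[
\Delta(A):(x,y)\mapsto(Ax,A^{-1}y).
\]
The product $\Delta(A)\Delta(B)\Delta(A^{-1}B^{-1})$ applies $ABA^{-1}B^{-1}$ to $x$ and leaves $y$ unchanged, so $y$ can be borrowed too. By (vi) this gives every map of determinant one. A general determinant is supplied by rescaling one entry, which is a $d$-round. If $K=\F_2$, the register has only $m$ qubits and one round suffices.

Each register thus needs a bounded number of $O(L)$-rounds and borrows at most $1+2\mu$ times its own size. Registers of total size at most $n/(2+2\mu)$ can therefore be treated in parallel. A single register has at most $L^2\leq n/L$ qubits, so for $L\geq4+4\mu$ a greedy packing uses a bounded number of such batches. For smaller $L$ the whole system has bounded size. Equation (\ref{eq:round}) completes the proof of the statement.

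We now construct the transform. Translations by multiples of $2^b$ form the group $\mathbb Z_m^D$, which acts freely on the qubits with $q2^{bD}$ orbits. A bit string on one orbit is an element of the ring $\mathcal A=\mathcal A_D$, where
\[
\mathcal A_i=\F_2[t_1,\dots,t_i]/(t_1^m-1,\dots,t_i^m-1).
\]
Since $m$ is odd, $t^m-1$ has distinct roots, all lying in $\F_{2^e}$, and $e\leq m$. For any subfield $K\subseteq\F_{2^e}$, the Chinese remainder theorem gives a $K$-linear ring isomorphism from $K[t]/(t^m-1)$ to a product of subfields of $\F_{2^e}$. With a $K$-basis chosen in each factor, it is an invertible $m\times m$ matrix over $K$.

Suppose that $\mathcal A_i$ has been written as a product of such fields. Apply this isomorphism in the variable $t_{i+1}$, for every field factor and every monomial in the remaining variables. This writes $\mathcal A_{i+1}$ as a product of fields, and it has depth $O(L)$ on all orbits together by the statement just proved. After $D$ steps we have a circuit $\mathcal F$ of depth $O(L)$. It acts on each orbit as $\ket x\mapsto\ket{Fx}$, where $F$ maps each minimal ideal of $\mathcal A$ onto its own set of at most $e$ coordinates.

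The involution $t_i\mapsto t_i^{-1}$ permutes the minimal ideals. Group each ideal with its image, and let $\varepsilon_\nu$ be multiplication by the idempotent of the $\nu$th group. Transposing a multiplication operator applies the involution, so $\varepsilon_\nu$ is a symmetric matrix. Consequently
\begin{equation}\label{eq:proj}
F\varepsilon_\nu F^{-1}=\Pi_\nu,\qquad F^{-T}\varepsilon_\nu F^{T}=\Pi_\nu ,
\end{equation}
where the $\Pi_\nu$ project onto disjoint sets of at most $2e$ coordinates. The second equation is the transpose of the first.

Translation invariance makes $\Gamma$ an $\mathcal A$-module, so $\Gamma=\bigoplus_\nu\varepsilon_\nu\Gamma$. The circuit $\mathcal F$ transforms $X$ components by $F$ and $Z$ components by $F^{-T}$. By Eq.~(\ref{eq:proj}), applying it to both inputs and outputs places the summands on disjoint sets of at most $2eq2^{bD}$ qubits on each side. One round of that size on each side brings all summands to normal form. Equations (\ref{eq:U}) and (\ref{eq:round}) give the depth in Theorem \ref{thm:TI}.

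Finally, let $\omega$ be the number of distinct prime factors of $m$. The order $e$ divides the least common multiple of the even numbers $p^{r-1}(p-1)$, where $p^r$ runs over the prime powers in the factorization of $m$. Hence $e\leq2^{1-\omega}m$, and
\begin{equation}
2^{bD}e\leq2L\qquad\text{whenever }\omega\geq b(D-1).
\end{equation}
This condition holds for every odd $L$. For any fixed $b_0$, the integers with $b>b_0$ have density $2^{-b_0-1}$, while those with $\omega<b_0(D-1)$ have density zero. Letting $b_0$ grow shows that the condition holds on a set of density one, which completes the proof.

\section{Connection to Topologically Ordered Systems}
\label{sec:topo}

We now apply the mappings to a Hamiltonian $H=-\sum_aJ_ag_a$, where the $g_a$ are commuting Hermitian Pauli operators, each supported in a cube of side $w$. We show that \emph{for $D\leq3$, and for any maximal independent subset of the terms, there are distinct qubits $i(a)$ and a circuit $U$ of depth $O(L)$ such that}
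\begin{equation}\label{eq:cluster}
U\,C_{i(a)}\,U^\dagger=g_a
\end{equation}
\emph{for every $a$ in the subset.} Independence here means linear independence in $V$.

Any $k$ independent commuting Pauli operators act on at least $k$ qubits in total. By Hall's marriage theorem, we can therefore choose distinct qubits $i(a)$ in the supports of the $g_a$. The pairs $(C_{i(a)},g_a)$ form a duality of range $w+2$. Both lists are commuting and independent, so they satisfy the same relations, and Theorem \ref{thm:local} gives Eq.~(\ref{eq:cluster}).

Every other term of $H$ is a product of the chosen ones, up to sign. Thus the single circuit $U$ maps the cluster basis $Z^x\ket C$, $x\in\F_2^n$, to a complete eigenbasis of $H$. If the $g_a$ define a stabilizer code, then $U\ket C$ is a code state. Moreover, $UU_C$ encodes an unknown state: the qubits $i(a)$ start in $\ket0$ and the other qubits carry the logical information. This encoder has depth $O(L)$, since $U_C$ is a bounded number of $2$-rounds. The result covers Haah's code on every $L\times L\times L$ torus, the layer codes \cite{Layer}, and codes with arbitrary local defects and boundaries.

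For $D\geq4$ the same argument gives depth $O(L^{D-2})$. If the code is translation invariant, we may instead apply section \ref{sec:TI} to the span of the pairs $(\id,g_a)$. Its normal form has only pieces of type (d), so $W'^\dagger$ is an encoder with the depth stated in Theorem \ref{thm:TI}. The circuit $W'^\dagger U_C^\dagger$ then maps the cluster state to a code state.

Linear depth cannot be improved for a topologically ordered code. We recall the argument of reference \cite{BHV} in this setting. Suppose that the code space is degenerate and that all code states have the same reduced state on every cube of side at most $L^*$. Let $U\ket C$ be a code state, where $U$ has depth $t$ and consists of arbitrary nearest-neighbour gates. The operators $UC_iU^\dagger$ are supported in cubes of side $2t+3$, and $U\ket C$ is their only common $+1$ eigenstate. If $2t+3\leq L^*$, then an orthogonal code state would also have expectation value $1$ for all of them, which is impossible. Hence
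\begin{equation}
t>(L^*-3)/2 .
\end{equation}
For toric codes and for Haah's code, $L^*$ is proportional to $L$ \cite{Kitaev,BravyiHaah}. The time needed to generate Haah's code from the cluster state is therefore $\Theta(L)$.

We can also determine how far the area law alone can take us. Let $\ket\psi$ be a stabilizer state whose entanglement entropy satisfies $S_B=O(\ell_j^{D-1})$ on the boxes of section \ref{sec:main}. Its generators $g$ need not be local. For the pairs $(C_i,\id)$ and $(\id,g)$, the sectors $\cH$ and $\cH'$ are spanned by $\ket C$ and $\ket\psi$. The stabilizer entropy formula \cite{Fattal} gives $c_B=2S_B(C)+2S_B(\psi)$, with entropies in bits. Thus Eq.~(\ref{eq:area}) holds, and $\ket\psi$ can be prepared in depth $O(L+L^{D-2})$.

Conversely, put an arbitrary graph state on $k=L^{D-1}$ qubits of one lattice hyperplane, and leave all other qubits in $\ket0$. These $2^{k(k-1)/2}$ states are distinct, and all satisfy the area law on boxes. There are only $2^{O(nt)}$ Clifford circuits of depth at most $t$, so some of the states need $t=\Omega(k^2/n)=\Omega(L^{D-2})$. Three is therefore the largest dimension in which this area law guarantees a Clifford circuit of linear depth.

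\section{Interpreting the Mappings on a Periodic Lattice}

We first return to Wen's model on the $L\times L$ torus, with $L\geq3$ and plaquette terms
\[
W_{ij}=X_{i,j}Z_{i+1,j}Z_{i,j+1}X_{i+1,j+1}.
\]
Under the mapping of reference \cite{Brown}, a number of cluster stabilizers proportional to $L$ become extended boundary terms. Our construction lets us prescribe the boundary terms in advance.

A product of plaquettes is a scalar exactly when its index set is invariant under the shifts $(1,1)$ and $(1,-1)$. There are thus $r=2$ independent relations for even $L$, one on each checkerboard sublattice, and $r=1$ for odd $L$. Omit one plaquette from each relation, and pair every remaining $W_{ij}$ with $C_{ij}$. Pair the $r$ unused cluster stabilizers with commuting non-contractible loop operators $\Lambda_1,\dots,\Lambda_r$ that complete the plaquettes to an independent set. These $r$ pairs are not local, but they increase each $c_B$ by at most two, so Eq.~(\ref{eq:area}) still holds. We obtain a circuit of depth $O(L)$ with
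\begin{equation}
UH_CU^\dagger=-{\sum_{i,j}}'\,W_{ij}-\sum_{s=1}^r\Lambda_s ,
\end{equation}
where the prime excludes the omitted plaquettes. The loops select one ground state of Wen's model. No unitary can map more of the cluster stabilizers to plaquettes, because only $L^2-r$ plaquettes are independent.

Theorem \ref{thm:local} also covers dualities between terms that do not commute. Consider any generalized Ising model with local interactions $\prod_{i\in a}Z_i$ and transverse fields $X_i$. Its Kramers--Wannier dual has one spin, marked by a tilde, for each interaction $a$ \cite{Wegner,Vijay,Williamson}. On the lattice that carries both kinds of spin, take the pairs
\begin{equation}
\Big(X_i,\ \prod_{a\ni i}\tilde X_a\Big),\qquad
\Big(\prod_{i\in a}Z_i,\ \tilde Z_a\Big),\qquad
(\tilde Z_a,\id),\qquad(\id,X_i).
\end{equation}
They form a local Pauli duality. Let $h$ be the binary incidence matrix of the interactions. In $\cH$, the dual spins are in $\ket0$ and the original spins are invariant under every symmetry $X^u$ with $hu=0$. In $\cH'$, the original spins are in $\ket+$ and the dual spins are invariant under every $\tilde Z^v$ with $h^Tv=0$. Both spaces have dimension $2^{\operatorname{rank}h}$.

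For $D\leq3$, one circuit of depth $O(L)$ therefore maps the whole symmetric sector onto the dual sector and intertwines the two Hamiltonians at all values of the couplings. This holds for global, higher-form, subsystem and fractal symmetries alike. The periodic boundary conditions enter only through the definition of the sectors.

\section{Conclusion}

We have shown that the linear time found in reference \cite{Brown} for the cluster state and Wen's model is achievable for every local Pauli duality in two and three dimensions. The circuits are exact and use only the qubits of the lattice. They map the cluster state to every local stabilizer code in these dimensions, at a rate that is optimal for topologically ordered codes. Translation invariance extends this rate to all dimensions for almost all lattice sizes.

Two questions remain open. For $D\geq4$ we do not know whether linear depth suffices for local codes without translation invariance, or for translation-invariant codes at the exceptional sizes, such as powers of two. The counting argument of section \ref{sec:topo} shows that a construction with Clifford gates would have to use more than the area law. It is also natural to ask which three-dimensional codes can be prepared in linear depth with only a bounded number of gates on each qubit.

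\end{document}
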